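\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{{\cal A}}
\newcommand{\Qed}{\quad\rule{1ex}{1ex}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\begin{document}
\title{Counting Unique Sinks with Shortest and Longest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Greene and Zaslavsky, the linear coefficient of the
chromatic polynomial counts, apart from its sign, the acyclic
orientations whose only sink is a prescribed vertex.  We give a short
proof with no recurrence, generating function, or ordering of the
graph.  Connected spanning subgraphs are grouped by the lengths of
their shortest paths to the vertex, and the groups that do not cancel
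record the lengths of longest paths in the orientations.
\end{abstract}

\section{Orientations and Colorings}

This note is about a theorem of Greene and Zaslavsky~\cite{GZ} which
reads a count of orientations off the chromatic polynomial.  We first
fix our notation.

Throughout, $G=(V,E)$ is a finite graph with $d\ge1$ vertices.  It may
have loops and multiple edges, and it need not be connected.  An
{\it orientation} gives each edge a direction, and is {\it acyclic} if
no directed cycle results; a loop always produces such a cycle.  A
{\it sink} is a vertex that no arc leaves.  Write $\cA(G)$ for the set
of acyclic orientations, and $\cA(G,v_0)$ for the set of those whose
only sink is $v_0$.

A coloring of the vertices is {\it proper} if the two ends of each edge
receive different colors.  The number of proper colorings with colors
from $\{1,\ldots,n\}$ is the {\it chromatic polynomial} $\chi_G(n)$, and
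$a_1$ will denote its coefficient of $n$.  The subject began with the
following result~\cite{St}.

\begin{theorem}[Stanley]\label{stanley}
Every graph satisfies $|\cA(G)|=(-1)^d\chi_G(-1)$.
\end{theorem}

Our goal is its companion~\cite[Theorem 7.3]{GZ}, which we state with
the sign included.

\begin{theorem}[Greene--Zaslavsky]\label{main}
For every graph $G$ and every vertex $v_0$,
$$
a_1=(-1)^{d-1}|\cA(G,v_0)|.
$$
\end{theorem}

Greene and Zaslavsky obtained this from hyperplane arrangements.
Gebhard and Sagan~\cite{GS} found three further proofs, by
deletion-contraction, by symmetric functions in noncommuting variables,
and by a bijection with trees containing no broken circuit.  The first
of these is perhaps the most elementary proof in print.  It needs the
deletion-contraction rule, an induction for the signs of the
coefficients, a two-case bijection for the orientations, and a separate
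check of the boundary cases.  Generalizations are proved by the same
method in~\cite{HJLOY,Kr}.  A second family of
proofs~\cite{BN,De,La} uses heaps of pieces or set functions, in the
spirit of Gessel~\cite{Ge}.  There the orientations are counted by
inverting a generating function for independent sets, or by an
involution on factorizations of heaps.  Bijections with spanning trees
and parking functions are given in~\cite{BCT}.

Section~\ref{paths} contains our proof, which evaluates one alternating
sum by the binomial theorem.  It never passes to another graph and
orders neither the vertices nor the edges.  It yields the sign along
with the count, and it needs no separate cases for loops, multiple
edges, or disconnected graphs.  No outside result is used beyond
inclusion-exclusion.

Both ideas in the proof are old.  Sorting connected subgraphs by
distance from a root is the first step of Penrose's tree
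identity~\cite{Pe} in statistical mechanics (see
also~\cite[Section 4.1]{FP}), and that is the closest earlier work.
Penrose goes on to order the vertices and extract a spanning tree,
which we will not need to do.  Encoding an acyclic orientation by its
longest paths is the normal form of Cartier and Foata~\cite{CF}, or the
division of a heap into levels~\cite{Vi}.  These layered structures also
occur in work on the Lov\'asz Local Lemma, as stable set
sequences~\cite{KS} and as witness trees, which Alves and
Procacci~\cite{AP} related to Penrose's trees.  What we add is the
remark that the two ideas together prove Theorem~\ref{main} at once.
We have not seen this in the literature.

The remaining sections are not needed for the proof.  In
Section~\ref{sets} we let $v_0$ be a set of vertices and so recover
Theorem~\ref{stanley}.  In the last section we deduce the two other
forms of Theorem~\ref{main} that appear in~\cite{GS}.

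\section{Shortest and Longest Paths}\label{paths}

Regard each $S\subseteq E$ as a graph on the whole of $V$, with $c(S)$
components.  Exactly $n^{c(S)}$ colorings give equal colors to the ends
of each edge of $S$.  So inclusion-exclusion gives the familiar
expansion~\cite{Wh}
\begin{equation}\label{expand}
\chi_G(n)=\sum_{S\subseteq E}(-1)^{|S|}n^{c(S)},
\qquad\mbox{whence}\qquad
a_1=\sum_{S\ {\rm connected}}(-1)^{|S|}.
\end{equation}

A {\it height function} is a map $h:V\to\{0,1,2,\ldots\}$ with
$h(v_0)=0$.  An edge is {\it level} if its ends have the same height,
and is a {\it step from $v$} if it joins $v$ to a vertex of height
$h(v)-1$.  Call $h$ {\it tight} if $G$ has no level edge and has a step
from every $v\ne v_0$.  Note that whenever each vertex other than $v_0$
is supplied with a step, following these steps leads from any $v$ to
$v_0$ in exactly $h(v)$ moves.

\begin{lemma}\label{long}
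Directing every edge toward its lower end is a bijection from the tight
height functions to $\cA(G,v_0)$.
\end{lemma}

\pf
If $h$ is tight, then the orientation is acyclic and $v_0$ is its only
sink.  It determines $h$, because $h(v)$ is the length of a longest
directed path from $v$: the steps give a path of this length, and none
is longer since heights fall along arcs.  Conversely, given
$D\in\cA(G,v_0)$, let $h(v)$ be the length of a longest directed path
from $v$.  Then $h(v_0)=0$, acyclicity makes $h$ fall along every arc,
and a longest path from $v\ne v_0$ begins with a step.  So $h$ is tight
and gives $D$.
\Qed

\begin{lemma}\label{short}
Let $h$ be a height function.  The sum of $(-1)^{|S|}$ over the
connected $S$ in which each $v$ has distance $h(v)$ from $v_0$ is
$(-1)^{d-1}$ if $h$ is tight, and $0$ otherwise.
\end{lemma}

\pf
These $S$ are exactly the sets obtained by choosing
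\begin{center}
any set of level edges and, for each $v\ne v_0$, a nonempty set of
steps from $v$.
\end{center}
Indeed, distance changes by at most one along an edge of $S$, and a
shortest path from $v\ne v_0$ to $v_0$ begins with a step.  Conversely,
in a set of this form the steps join $v$ to $v_0$ in $h(v)$ moves, and
no path is shorter since no chosen edge changes $h$ by more than one.

The choices are made from disjoint sets of edges.  So if $G$ has $l$
level edges and $s(v)$ steps from $v$, the sum is
$$
(1-1)^{l}\prod_{v\ne v_0}\Bigl((1-1)^{s(v)}-1\Bigr),
$$
where $0^0=1$.  This is $(-1)^{d-1}$ if $l=0$ and every $s(v)$ is
positive, and is $0$ otherwise.
\Qed

To finish the proof of Theorem~\ref{main}, group the connected $S$
in~(\ref{expand}) by their distance functions from $v_0$.  By
Lemma~\ref{short}, $a_1$ is $(-1)^{d-1}$ times the number of tight
height functions.  By Lemma~\ref{long}, that number is $|\cA(G,v_0)|$.
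\Qed

For an illustration, let $G$ be the complete graph on
$v_0,v_1,v_2,v_3$ with the edge $v_0v_3$ removed, so that
$\chi_G(n)=n(n-1)(n-2)^2$ and $a_1=-4$.  Its $14$ connected spanning
subgraphs fall into seven groups, listed here by the word
$h(v_1)h(v_2)h(v_3)$.
$$
\begin{array}{l|ccccccc}
h & 112 & 122 & 212 & 123 & 132 & 213 & 312\\ \hline
\mbox{level edge} & v_1v_2 & v_2v_3 & v_1v_3 &
  \mbox{none} & \mbox{none} & \mbox{none} & \mbox{none}\\
\mbox{subgraphs} & 6 & 2 & 2 & 1 & 1 & 1 & 1\\
\mbox{signed sum} & 0 & 0 & 0 & -1 & -1 & -1 & -1
\end{array}
$$
The last four functions are tight, and they give the four elements of
$\cA(G,v_0)$.

\section{Prescribed Sets of Sinks}\label{sets}

Nothing above depended on having just one vertex at height zero.  For
nonempty $R\subseteq V$, let $\cA(G,R)$ consist of the acyclic
orientations whose set of sinks is $R$.  The next formula is the
subgraph expansion of Hwang, Jung, Lee, Oh, and Yu~\cite{HJLOY}, read
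one coefficient at a time.  Their proof is by deletion-contraction.

\begin{proposition}\label{R}
We have
$$
(-1)^{d-|R|}|\cA(G,R)|=\sum_S(-1)^{|S|},
$$
where the sum is over the $S\subseteq E$ all of whose components meet
$R$.
\end{proposition}

\pf
In Section~\ref{paths}, require $h$ to vanish on $R$, read
``$v\notin R$'' for ``$v\ne v_0$'', and measure distance to $R$.  This
distance is finite everywhere just when each component of $S$ meets
$R$.  Both lemmas keep their proofs, and the product in
Lemma~\ref{short} now has $d-|R|$ factors.
\Qed

To obtain Theorem~\ref{stanley}, multiply by $(-1)^{|R|}$ and sum over
$R$.  The left side becomes $(-1)^d|\cA(G)|$.  For a fixed $S$, the set
$R$ is formed by choosing a nonempty subset of each component, and the
signed count of these choices is $(-1)^{c(S)}$.  So the right side
becomes $\chi_G(-1)$, by~(\ref{expand}).

\section{Symmetric Functions and Broken Circuits}

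We turn to the other two statements of the theorem in~\cite{GS}.  List
the vertices as $w_1,\ldots,w_d$, let $x_1,x_2,\ldots$ be noncommuting
variables, and put
$$
Y_G=\sum_\kappa x_{\kappa(w_1)}\cdots x_{\kappa(w_d)},
$$
summed over the proper colorings $\kappa$ by positive integers.  For a
set partition $\pi$ of $[d]=\{1,\ldots,d\}$, let $e_\pi$ be the sum of
the monomials $x_{i_1}\cdots x_{i_d}$ in which $i_j\ne i_k$ whenever $j$
and $k$ are distinct elements of one block.  The partition with a single
block is also written $[d]$.

\begin{corollary}[Gebhard--Sagan]
If $Y_G=\sum_\pi c_\pi e_\pi$, then $|\cA(G,v_0)|=(d-1)!\,c_{[d]}$ for
every vertex $v_0$.
\end{corollary}

\pf
We use the specialization from~\cite{GS} in the opposite direction.
Setting the first $n$ variables equal to $1$ and the rest equal to $0$
gives
$$
\chi_G(n)=\sum_\pi c_\pi\prod_{B\in\pi}n(n-1)\cdots(n-|B|+1).
$$
Each block supplies a factor of $n$, so only $\pi=[d]$ has a linear
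term.  Thus $a_1=(-1)^{d-1}(d-1)!\,c_{[d]}$, and Theorem~\ref{main}
applies.
\Qed

Finally, order $E$ linearly.  Deleting the largest edge from a cycle
leaves a {\it broken circuit}, and $B_G$ denotes the family of edge sets
containing none.  Whitney's theorem~\cite{Wh} states that
$$
\chi_G(n)=\sum_{S\in B_G}(-1)^{|S|}n^{d-|S|}.
$$
Comparing its linear term with Theorem~\ref{main} gives the equality
below, although not the explicit bijection constructed for it
in~\cite{GS}.

\begin{corollary}
For every vertex $v_0$, exactly $|\cA(G,v_0)|$ members of $B_G$ have
$d-1$ edges.
\Qed
\end{corollary}

\end{document}
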